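\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}}

\title{Separating the edges of a graph\\ by \(8n\) edges and subdivisions of \(K_4\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subgraphs \emph{separates} a graph if, for each ordered pair \((e,f)\) of distinct edges, one of its members contains \(e\) and avoids \(f\).
Botler and Naia proved that every graph of order \(n\) is separated by \(82n\) edges and subdivisions of \(K_4\), and also by \(41n\) edges and cycles.
We lower these bounds to \(8n\) and \(20n/3\), respectively.
Neither constant can be brought below \(2\).
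\end{abstract}

All graphs here are finite and simple.
A subgraph \emph{separates} an edge \(e\) from an edge \(f\) if it contains \(e\) but not \(f\).
Let \(\mathcal F\) be a family of single edges and subdivisions of \(H\) in a graph \(G\).
We call \(\mathcal F\) an \emph{\(H\)-cover} if each edge of \(G\) lies in one of its members, and an \emph{\(H\)-separating system} if each edge of \(G\) is separated from each other edge by one of its members.
The cases \(H=K_2\) and \(H=K_3\) are known as separating \emph{path} and \emph{cycle} systems.

Following a question of Katona, it was conjectured in~\cite{FKKLN} (in a weaker form) and in~\cite{BCMP} that graphs of order \(n\) have separating path systems of size \(O(n)\).
Letzter~\cite{Letzter} obtained \(O(n\log^\star n)\), and Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved the conjecture with the bound \(19n\).
This has since been reduced to \(10n\) by Liu, Xu and Yang~\cite{LXY} and to \(7.75n\) by Cranston, Noyman and Yu~\cite{CNY}.

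Botler and Naia~\cite{BN} found separating cycle systems of size \(41n\) and \(K_4\)-separating systems of size \(82n\), and conjectured a linear bound for every \(H\).
Kontogeorgiou, Pavez-Sign\'e, Stein, Taruni and Trujillo-Negrete~\cite{KPSTT} confirmed this with a bound of \(O(|V(H)|^2n)\).
Their proof takes the bound \(41n\) as an input and does not improve either constant of~\cite{BN}.
Our main result is the following (see Section~\ref{sec:main}).

\begin{theorem}\label{thm:K4}
Every \(n\)-vertex graph has a \(K_4\)-separating system with at most \(8n\) members.
\end{theorem}

The same construction applies to cycles (see Section~\ref{sec:cycles}).

\begin{theorem}\label{thm:cycles}
Every \(n\)-vertex graph has a separating cycle system with at most \(20n/3\) members.
\end{theorem}

We do not determine the optimal constants.
In Section~\ref{sec:conclusion} we give graphs that require \(2n-2\) and \(2n-3\) members, respectively, so both theorems are within a factor of about four of the truth.

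\step{Matchings versus walks}
As in~\cite{BBDNS,BN}, we take the edges of a sparse subgraph as single edges, use that subgraph for routing, and separate the other edges from it by a covering theorem.
The difference lies in how those other edges are separated from one another.
The proofs in~\cite{BBDNS,BN,CNY,LXY} repeatedly remove a set of P\'osa endvertices and route arithmetically defined matchings along a long path or cycle.
We instead order the vertices once and follow two kinds of greedy walks.
The edges of a \emph{zigzag} are nested, while those of a \emph{staircase} move steadily forward, so a zigzag and a staircase can share very little.
They play the roles of the sum and distance classes of~\cite{LXY}.
Zigzags go back to an argument of Perles (see~\cite{FJKMV}), and our splitting of a staircase into odd and even slices is modelled on~\cite{BN}.

\step{Layers and exchanges}
The following notation is used throughout.
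Let \(G\) be connected, fix a vertex \(r\), and let the \emph{layer} \(L_i\) be the set of vertices at distance \(i\) from \(r\).
Order each \(L_i\) by the finishing times of a depth-first search of \(G[L_i]\), and order \(V(G)\) by putting \(L_0<L_1<\cdots\).
For \(v\in L_i\) with \(i\ge1\), the \emph{parent} \(p(v)\) is the \emph{largest} neighbor of \(v\) in \(L_{i-1}\).
The edges \(vp(v)\) form a spanning tree \(T\), which contains all edges at \(r\).
We need three facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If \(ab\) is an edge inside a layer and \(a\le v\le b\), then \(G\) has an increasing path from \(v\) to \(b\).
\item\label{L2} If \(a\in L_{i-1}\), \(b\in L_i\) and \(ab\in E(G)\setminus E(T)\), then \(a<p(b)\).
\item\label{L3} If a path has two distinct ends in \(L_i\) and avoids all earlier layers, then together with the path of \(T\) between its ends it forms a cycle.
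\end{enumerate}
For~\ref{L1}, note that \(a\) is a descendant of \(b\) in the depth-first forest.
The descendants of \(b\) form an interval ending at \(b\), so \(v\) is one of them, and the forest path from \(v\) to \(b\) is increasing.
The other two facts are immediate.
We refer to~\ref{L3} as \emph{closing} the path.

If an end \(u\) of a path is adjacent to an inner vertex \(x\) by an edge not on the path, we may add \(ux\) and delete the edge of the path at \(x\) that leads towards \(u\).
This \emph{exchange}, due to P\'osa~\cite{Posa}, gives a path with the same vertex set.

\section{\(K_4\)-separating systems}\label{sec:main}

The only external result we need is a covering theorem of Fan, which had been conjectured by Bondy.

\begin{theorem}[\cite{Fan}]\label{thm:fan}
The edges of a \(2\)-connected graph on \(m\) vertices can be covered by at most \(\lfloor(2m-1)/3\rfloor\) cycles.
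\end{theorem}

The proof of Theorem~\ref{thm:K4} has three ingredients.
We first separate the edges outside \(T\) by cycles.
We then show that one more forest suffices to extend these cycles to subdivisions of \(K_4\).
Finally, we cover the edges outside the two forests, in such a way that the cover is large only when few cycles are needed.

\begin{lemma}\label{lem:main}
Let \(X\) be a subgraph of \(G-E(T)\) with \(t\ge2\) vertices.
There is a family of at most \(5t-6\) cycles of \(G\) that separates every \(e\in E(X)\) from every other edge of \(G-E(T)\).
\end{lemma}

\begin{proof}
Let \(X_i\) consist of the edges of \(X\) whose smaller end is in \(L_i\), so that \(V(X_i)\subseteq L_i\cup L_{i+1}\).
We write an edge as \((a,b)\) to indicate that \(a<b\).
In \(X_i\), \emph{row \(a\)} is the list of edges \((a,b)\) in increasing order of \(b\), and \emph{column \(b\)} is the list of edges \((a,b)\) in increasing order of \(a\).
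Each edge \((a,b)\) gives a \emph{forward} arc \(a\to b\) and a \emph{backward} arc \(b\to a\).
Two edges \((a,b)\) and \((a',b')\) are \emph{nested} if one of the intervals \([a,b]\) and \([a',b']\) contains the other.

\step{Zigzags and staircases}
We define two successor rules on the arcs of \(X_i\).
If the edge that a rule asks for does not exist, the arc has no successor.
\begin{itemize}
\item \emph{Zigzag rule.}
After a forward arc, traverse the next edge of its column backward.
After a backward arc, traverse the \emph{previous} edge of its row forward.
\item \emph{Staircase rule.}
After a forward arc \(a\to b\), traverse the next edge of its column backward; if there is none, traverse the first edge of row \(b\) forward.
After a backward arc, traverse the \emph{next} edge of its row forward.
\end{itemize}
Under either rule, each arc has at most one predecessor.
Under the first, the interval \([a,b]\) shrinks at every step.
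Under the second, neither \(a\) nor \(b\) decreases and at least one of them increases.
Hence each rule partitions the arcs of \(X_i\) into maximal walks, which we call \emph{zigzags} and \emph{staircases}.
A zigzag is a path whose edges are pairwise nested.
A staircase may repeat vertices.

A zigzag starts with the forward arc of the last edge of a row, or with the backward arc of the first edge of a column.
It ends with the backward arc of the first edge of a row, or with the forward arc of the last edge of a column.
In particular, at most two zigzags of \(X_i\) end at any given vertex.
A staircase starting at \(v\) begins with the first edge of column \(v\) or, if that column is empty, with the first edge of row \(v\).
Consequently, the walks starting at a vertex \(v\in L_i\) are the following five, some of which may not exist:
\begin{center}
\begin{tabular}{ll}
\(R_v\) & the zigzag of \(X_i\) that starts at \(v\) with a forward arc;\\
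\(Z_v\) & the zigzag of \(X_i\) that starts at \(v\) with a backward arc;\\
\(S_v\) & the staircase of \(X_i\) that starts at \(v\);\\
\(Z'_v,\ S'_v\) & the zigzag and the staircase of \(X_{i-1}\) that start at \(v\).
\end{tabular}
\end{center}
All vertices of \(Z_v\) lie in \(L_i\) and are at most \(v\).
The walks \(Z'_v\) and \(S'_v\) exist exactly when column \(v\) of \(X_{i-1}\) is nonempty.
Both then begin with the backward arc of the first edge of that column, which we denote by \(e_v\).

\step{Building cycles}
We turn these walks into cycles in four steps.

\smallskip\noindent
\textit{(i) One cycle for \(R_v\) and one for \(Z'_v\).}
Let \(P\) be either \(R_v\), or \(Z'_v\) without its first arc, and suppose that \(P\) has an edge.
Then \(P\) lies in some \(X_j\) and starts in \(L_j\).
If it ends in \(L_j\), close it.
Otherwise its last arc is \(a\to b\) with \(b\in L_{j+1}\), and all its vertices in \(L_j\) are at most \(a\).
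By~\ref{L2} we can append \(p(b)\), and then close the path.

\smallskip\noindent
\textit{(ii) Two cycles for the forward arcs of \(S_v\).}
Let \(v\in L_i\), and let \(a_1\to b_1,\dots,a_k\to b_k\) be the forward arcs of \(S_v\), in order.
Every \(a_j\) is in \(L_i\), we have \(v<b_1\), and
\[
a_j<a_{j+1}\le b_j<b_{j+1}\qquad(1\le j<k).
\]
Moreover, \(b_ja_{j+1}\) is an edge of \(S_v\) unless \(b_j=a_{j+1}\).
Scan the forward arcs in order and group them into \emph{slices} \(Q_1,Q_2,\dots\), starting a new slice at \(a_j\to b_j\) whenever \(a_j\) is the head of an arc of the current slice.
Each slice gives a path \(a_sb_sa_{s+1}\cdots a_jb_j\), whose first vertex is its smallest and whose last vertex is its largest.

The first vertex of \(Q_{q+2}\) lies in \(L_i\) and is the head of a forward arc of \(Q_{q+1}\), so it is larger than the last vertex of \(Q_q\).
Whenever \(b_{j+1}\in L_i\), applying~\ref{L1} to \(a_{j+1}b_{j+1}\) gives an increasing path from \(b_j\) to \(b_{j+1}\).
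Thus an increasing path in \(G[L_i]\), which we call a \emph{connector}, leads from the last vertex of \(Q_q\) to the first vertex of \(Q_{q+2}\).
The connectors join the odd slices into one path and the even slices into another.
On each of these paths, no edge of a connector is nested with an edge of a slice.

Let \(P\) be one of these at most two paths.
It starts in \(L_i\), and if it also ends in \(L_i\) we close it.
Suppose that it ends at \(b_j\in L_{i+1}\).
If \(p(b_j)\notin V(P)\), append \(p(b_j)\) and close the path.
Otherwise, since \(p(b_j)>a_j\), we have \(p(b_j)=b_m\) for some \(m<j\) in the last slice of \(P\).
Exchange \(b_ma_{m+1}\) for \(b_jb_m\).
The new path ends at \(a_{m+1}\in L_i\) and has lost no forward arc, and we close it.

\smallskip\noindent
\textit{(iii) One cycle for \(Z_v\) and the forward arcs of \(S'_v\).}
Let \(v\in L_i\).
If \(S'_v\) does not exist, just close \(Z_v\), if it exists.
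Otherwise, let \(w\) be the last vertex of \(Z_v\), with \(w=v\) if \(Z_v\) does not exist.
The walk \(S'_v\) alternates between \(L_i\) and \(L_{i-1}\) and is increasing within each layer.
If it ends in \(L_i\), append the parent of its last vertex.
By~\ref{L2}, prefixing the reverse of \(Z_v\) gives a path
\[
P=w\cdots b_0a_1b_1\cdots a_kb_ka_{k+1}\qquad(k\ge0),
\]
where \(v=b_0<\dots<b_k\) lie in \(L_i\) and \(a_1<\dots<a_{k+1}\) lie in \(L_{i-1}\).
Here \(b_0a_1=e_v\), so \(p(w)=a_1\) is possible only if \(w<v\).

If \(p(w)=a_1\) and \(w\) has another neighbor \(x\in L_{i-1}\) in \(G\), then \(x<a_1\).
In this case we add the edge \(xw\) to \(P\) and close the path.

In all other cases we modify \(P\) by exchanges.
We maintain a path on \(V(P)\) that starts at some \(u\in L_i\) and ends with \(b_{j-1}a_jb_j\cdots a_{k+1}\), where \(p(u)\notin\{a_1,\dots,a_{j-1}\}\).
Initially \(u=w\) and \(j=1\).
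\begin{itemize}
\item If \(p(u)\notin V(P)\), add \(up(u)\), close the path, and stop.
\item If \(p(u)=a_{k+1}\), add \(up(u)\) and stop.
This gives a cycle: if the path were a single edge, that edge would be \(e_v\), which is not in \(T\).
\item If \(p(u)=a_m\) with \(j\le m\le k\), exchange \(b_{m-1}a_m\) for \(ua_m\).
By~\ref{L2} we have \(p(b_{m-1})>a_m\), so we may continue with \(u=b_{m-1}\) and \(j=m+1\).
\end{itemize}
Since \(j\) increases, the process stops.
It adds only edges of \(T\).

In every case, the resulting cycle contains \(Z_v\) and all forward arcs of \(S'_v\).
It also contains \(e_v\), except possibly when \(a_1\) is the only neighbor of \(w\) in \(L_{i-1}\).
In that situation we call \(v\) \emph{exceptional for \(w\)}.

\smallskip\noindent
\textit{(iv) Exceptional vertices.}
Let \(w\in L_i\).
If \(v\) is exceptional for \(w\), then \(Z_v\) ends at \(w\) and \(e_v=vp(w)\).
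So there are at most two such vertices.
If there is exactly one, \(v\), take the cycle \(Z_v+e_v+wp(w)\).
If there are two, \(v\) and \(v'\), take the cycle formed by \(e_v\), \(e_{v'}\) and a path from \(v\) to \(v'\) in \(Z_v\cup Z_{v'}\).
The only edge from \(w\) to \(L_{i-1}\) is in \(T\), so \(Z'_w\) does not exist.
We charge this cycle to \(w\), in place of the cycle for \(Z'_w\).

\step{Counting}
Each vertex of \(X\) is charged at most two cycles in (i) and (iv) together, two in (ii), and one in (iii).
No backward arc starts at the smallest vertex of \(X\), and its layer has no exceptional vertex, which saves two cycles.
If \(v\) is the largest vertex, then \(R_v\) does not exist and \(S_v\) has no forward arc, which saves three.
If \(v\) is the second largest, then \(S_v\) has at most one forward arc, which saves one more.
Hence there are at most \(5t-6\) cycles.

\step{Separation}
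Let \(e=(a,b)\in E(X_i)\).
Let \(Z\) and \(S\) be the zigzag and the staircase through the forward arc of \(e\), and let \(C_Z\) and \(C_S\) be the cycles built from them to contain that arc.
Suppose that an edge \(f=(a',b')\ne e\) of \(G-E(T)\) lies in both cycles.
We claim that \(f\) is the edge after \(e\) in column \(b\).

First, \(f\) lies on \(Z\).
Otherwise \(C_Z\) comes from step (iii), the edge \(e\) lies inside \(L_i\), and \(f\) has an end in \(L_{i-1}\).
But then \(C_S\) comes from step (ii), and all its edges outside \(T\) avoid \(L_{i-1}\), a contradiction.
In particular, \(f\) belongs to \(X_i\) and is nested with \(e\).

Next, \(f\) lies on \(S\).
Indeed, an edge of \(C_S\) outside \(S\cup T\) is one of the following: an edge of a connector, which is not nested with \(e\); an edge of some \(Z_v\) with \(v\in L_{i+1}\), which is not in \(X_i\); or the edge \((x,w)\) of step (iii), which has \(x<a\) and \(w<b\) and so is not nested with \(e\).

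Since \(e\) and \(f\) are nested and lie on a common staircase, we have \(a'=a\) or \(b'=b\).
If \(a'=a\), then \(f\) immediately precedes \(e\) on both walks, which gives \(b'>b\) on \(Z\) and \(b'<b\) on \(S\).
So \(b'=b\), and \(f\) immediately follows \(e\) on \(Z\).
This proves the claim.

It remains to separate \(e\) from this one edge \(f\).
Suppose that \(e\) is not the first edge of column \(b\).
The zigzag through its backward arc then enters \(b\) by the preceding edge of the column.
The cycle built from that zigzag contains both of these edges at \(b\), so it avoids \(f\).
Now suppose that \(e\) is the first edge of column \(b\).
If \(b\in L_i\), then \(e\) is the first edge of \(Z_b\).
The cycle built from \(Z_b\) has no other edge at \(b\) inside \(L_i\), so it avoids \(f\).
If \(b\in L_{i+1}\), then \(e=e_b\).
We take the cycle of step (iv) through \(e_b\) if \(b\) is exceptional, and the cycle of step (iii) for \(b\) if it is not.
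This cycle contains \(e\), and its other edge at \(b\) lies in \(T\) or inside \(L_{i+1}\), so it avoids \(f\).
\end{proof}

\step{Building subdivisions of \(K_4\)}
Let \(F\) be a maximal forest in \(G-E(T)\), and put \(B=T\cup F\).
Unions of this kind are familiar as sparse certificates of connectivity~\cite{CKT,NI}.

\begin{lemma}\label{lem:extend}
\begin{enumerate}[label=\textit{(\alph*)}]
\item Every cycle of a \(3\)-connected graph lies in a subdivision of \(K_4\) in that graph.
\item Every cycle \(C\) of \(G\) with at least two edges outside \(B\) lies in a subdivision of \(K_4\) contained in \(C\cup B\).
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{bridge} of a cycle \(C\) in a graph \(J\) is a chord of \(C\), or a component of \(J-V(C)\) together with its edges to \(C\).
Its \emph{attachments} are its vertices on \(C\).
Suppose that no subdivision of \(K_4\) in \(J\) contains \(C\).
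Then every bridge has at most two attachments.
Also, no two bridges \emph{cross}, that is, have four distinct attachments that alternate around \(C\).

If \(J\) is \(3\)-connected, it follows that all bridges are chords and that \(J\) is outerplanar.
Then \(J\) has a vertex of degree at most two, a contradiction.
This proves (a).

For (b), let \(J=C\cup B\).
Let \(\prec\) be the order obtained from \(<\) by reversing each layer.
For \(z\ne r\), the parent \(p(z)\) is the \(\prec\)-least neighbor of \(z\) in \(G\), and \(p(z)\prec z\).
Take \(uv\in E(C)\setminus E(B)\) with \(u\prec v\), and note that \(u\ne r\).
Let \(W\) be the set of vertices outside \(C\) in bridges whose attachments are exactly \(u\) and \(v\).
We show that \(r\in W\).
This cannot hold for two different edges \(uv\), so (b) follows.

Suppose that \(r\notin W\).
Following parents from any \(z\in W\), we leave \(W\) through \(u\) or \(v\), so \(u\preceq p(z)\prec z\).
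Hence every edge from \(u\) to \(W\) is in \(T\).
By maximality, \(F\) contains a path \(P\) from \(u\) to \(v\), and this path must therefore avoid \(W\).
Moreover, \(p(u)\prec u\) and \(p(v)\prec u\), so no vertex outside \(W\) has its parent in \(W\).
Thus \(J'=J-W-uv\) contains \(P\), as well as the path of \(T\) from each vertex of \(J'\) to \(r\).

Traverse \(C-uv\) from \(u\) to \(v\), and let \(w\) be the last inner vertex that is next to \(u\) on this path or shares a bridge with \(u\).
Since no two bridges cross, \(w\) separates \(u\) from \(v\) in \(J'\).
So one of \(u,v\) lies in a component \(K\) of \(J'-w\) that does not contain \(r\).
Every vertex of \(K\) is a descendant of \(w\) in \(T\), and \(P\) has an edge \(wz\) with \(z\in K\).
A descendant of \(w\) that is adjacent to \(w\) lies in the next layer, and so is a child of \(w\).
Hence \(wz\in E(T)\cap E(F)\), a contradiction.
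\end{proof}

\step{Covering}
J{\o}rgensen and Pyber~\cite{JP} proved that graphs on \(m\ge2\) vertices have \(K_4\)-covers of size at most \(2m-3\).
We need a refinement, in which \(2\)-cuts are handled by virtual edges as in~\cite{KPSTT}.
For a \(K_4\)-cover \(\mathcal D\) of a graph \(Y\), let \(t(\mathcal D)\) be the number of vertices incident with an edge of \(Y\) that is not itself a member of \(\mathcal D\).

\begin{lemma}\label{lem:cover}
Every graph \(Y\) on \(m\ge2\) vertices has a \(K_4\)-cover \(\mathcal D\) such that \(|\mathcal D|+t(\mathcal D)\le2m-3\).
\end{lemma}

\begin{proof}
We use induction on \(m\).
For \(m\le3\), take all single edges.
Let \(m\ge4\).

If \(Y\) is \(3\)-connected, it suffices to cover it by \(m-3\) subdivisions of \(K_4\).
For \(m\ge6\) we have \(\lfloor(2m-1)/3\rfloor\le m-3\), so this follows from Theorem~\ref{thm:fan} and Lemma~\ref{lem:extend}(a).
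For \(m=4\) we have \(Y=K_4\).
For \(m=5\), the complement of \(Y\) is a matching.
So \(Y\) is either \(K_5\) minus an edge, which is a union of two copies of \(K_4\), or it is \(K_5\) or the wheel.
The last two graphs are unions of two cycles, and Lemma~\ref{lem:extend}(a) applies again.

If \(Y\) is not \(2\)-connected, it is the union of two smaller induced subgraphs that share exactly one vertex and have at least two vertices each.
The union of their covers satisfies \(|\mathcal D|+t(\mathcal D)\le2(m+1)-6\).

Otherwise \(Y\) is the union of two smaller induced subgraphs \(Y_1,Y_2\) that share exactly two vertices \(x,y\), and each of them contains a path from \(x\) to \(y\).
Induction gives covers \(\mathcal D_j\) of \(Y_j+xy\) with
\[
|\mathcal D_1|+|\mathcal D_2|+t(\mathcal D_1)+t(\mathcal D_2)\le 2(m+2)-6=2m-2.
\]
If \(xy\in E(Y)\), let \(\mathcal D=\mathcal D_1\cup\mathcal D_2\).
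If not, first discard the single edge \(xy\) from both covers and replace \(xy\) in each subdivision in \(\mathcal D_j\) by a path of \(Y_{3-j}\); then take the union.
In both cases \(\mathcal D\) covers \(Y\), and each vertex counted by \(t(\mathcal D)\) is counted by \(t(\mathcal D_1)\) or \(t(\mathcal D_2)\).

It remains to save one.
If \(xy\) is a member of neither \(\mathcal D_j\), then \(x\) and \(y\) were counted twice.
If it is a member of some \(\mathcal D_j\) and \(xy\notin E(Y)\), or if it is a member of both, then \(|\mathcal D|<|\mathcal D_1|+|\mathcal D_2|\).
Finally, if \(xy\in E(Y)\) is a member of exactly one \(\mathcal D_j\), we discard it.
The other cover still covers \(xy\) and already counts \(x\) and \(y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K4}]
The system we construct is also a cover, so components may be treated separately.
Assume that \(G\) is connected and \(n\ge2\).
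Since \(F\) has no edge at \(r\), we have \(|E(B)|\le2n-3\).
Apply Lemma~\ref{lem:cover} to \(G-E(B)\) to obtain \(\mathcal D\).
Let \(X\) be the graph formed by the edges of \(G-E(B)\) that are not members of \(\mathcal D\).
It has \(t=t(\mathcal D)\) vertices.

Take the at most \(5t\) cycles given by Lemma~\ref{lem:main} (none if \(t=0\)).
Discard those contained in \(B\).
Replace each cycle that has exactly one edge outside \(B\) by that edge, and extend each of the others by Lemma~\ref{lem:extend}(b).
These replacements preserve the set of edges outside \(B\) in each member.
So the resulting family \(\mathcal K\) separates each edge of \(X\) from every other edge outside \(B\).

Let \(\mathcal S\) consist of \(\mathcal K\), \(\mathcal D\) and the single edges of \(B\).
Every edge outside \(X\) is itself a member of \(\mathcal S\).
An edge of \(X\) is separated from the edges of \(B\) by \(\mathcal D\), and from all other edges by \(\mathcal K\).
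Hence \(\mathcal S\) is a \(K_4\)-separating system, and
\[
|\mathcal S|\le 5t+(2n-3-t)+(2n-3)\le8n-6.\qedhere
\]
\end{proof}

\section{Separating into cycles}\label{sec:cycles}

For cycles the forest \(F\) is unnecessary, and Theorem~\ref{thm:fan} can be applied directly to blocks.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
As before, we may assume that \(G\) is connected.
Take the \(n-1\) edges of \(T\) as single edges, and consider a block \(X\) of \(G-E(T)\) with \(t\ge2\) vertices.
If \(t=2\), take its edge.
Otherwise take the cycles given for \(X\) by Theorem~\ref{thm:fan} and by Lemma~\ref{lem:main}.
The former separate each edge of \(X\) from the edges of \(T\), and the latter separate it from all remaining edges.
Their number is at most
\[
\frac{2t-1}{3}+5t-6\le\frac{17}{3}(t-1).
\]
The numbers \(t-1\) sum to at most \(n-1\) over all blocks, so the whole system has at most \(20(n-1)/3\) members.
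\end{proof}

\section{Conclusion}\label{sec:conclusion}

The following examples limit any further improvement.

\begin{proposition}\label{prop:lower}
For every \(n\ge4\), some \(n\)-vertex graph has no separating cycle system of size less than \(2n-3\), and some \(n\)-vertex graph has no \(K_4\)-separating system of size less than \(2n-2\).
\end{proposition}

\begin{proof}
Take an edge \(xy\) and \(n-2\) further vertices, each adjacent to exactly \(x\) and \(y\).
A cycle that contains one edge at a vertex of degree two contains both.
So these \(2n-4\) edges must all be members of a separating cycle system, and one more member is needed for \(xy\).

Now add an edge \(ab\) between two of the further vertices.
The \(2n-8\) edges at vertices of degree two must again be members of any \(K_4\)-separating system.
Every subdivision of \(K_4\) has branch vertices \(a,b,x,y\), and so contains all five edges at \(a\) or \(b\).
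These five edges must therefore be members too, and one more member is needed for \(xy\).
\end{proof}

Thus the best constant lies in \([2,8]\) for \(K_4\) and in \([2,20/3]\) for cycles.
We know of no graph that needs more members than those in Proposition~\ref{prop:lower}, and we leave open whether \(2n-2\) and \(2n-3\) are the exact answers.
Proving this for \(K_4\) would need a new idea, since our construction may already spend \(2n-3\) members on the edges of \(B\).

\end{document}
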